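\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
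\newcommand{\bA}{\mathbb A}\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}\newcommand{\LL}{\mathbb L}\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}\newcommand{\kk}{\Bbbk}
\newcommand{\rT}{\mathrm T}
\newcommand{\St}{\mathsf{St}}\newcommand{\Mod}{\mathsf{Mod}}\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Coh}{\mathsf{Coh}}\newcommand{\QCoh}{\mathsf{QCoh}}\newcommand{\IndCoh}{\mathsf{IndCoh}}
\newcommand{\Fun}{\mathsf{Fun}}\newcommand{\Hom}{\mathsf{Hom}}\newcommand{\End}{\mathsf{end}}
\newcommand{\Ext}{\mathsf{Ext}}\newcommand{\ind}{\mathsf{ind}}\newcommand{\id}{\mathsf{id}}
\newcommand{\HH}{\mathsf{HH}}\newcommand{\Sing}{\mathsf{Sing}}\newcommand{\Mir}{\mathsf{Mir}}
\newcommand{\PervCat}{\mathsf{PervCat}}\newcommand{\CohCat}{\mathsf{CohCat}}
\newcommand{\shP}{\mu\mathsf{PervCat}^{\mathsf{sh}}}
\newcommand{\shC}{\mu\mathsf{CohCat}^{\mathsf{sh}}}
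\newcommand{\muSh}{\mu\mathsf{Sh}}
\DeclareMathOperator*{\colim}{colim}

\title{Descent and mirror symmetry for hypertoric 2-categories $\mathcal O$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove 3d mirror symmetry for hypertoric 2-categories $\cO$ with both sides defined as global sections of sheaves of 2-categories, for all parameters and all coefficient rings. This rests on two Kirwan surjectivity theorems. The spectral one, asked for by Gammage and Hilburn, holds for arbitrary gauge groups. The automorphic one holds exactly when the deleted locus is a Cohen--Macaulay Lagrangian. We determine all pairs of toric open sets for which the mirror functor is an equivalence, and we recover category $\cO$ from its categorification integrally and without 2-periodization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
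\setcounter{section}{-1}

\section{Introduction}

This paper concerns the local nature of the two 2-categories which 3d mirror symmetry attaches to a hypertoric variety.

\subsection{Overview}
The hypertoric category $\cO$ of \cite{BLPW10,BLPW12} depends on an exact sequence of tori
\begin{equation}\label{eq:tori}
1\to G\to D=(\GG_m)^n\to F\to 1,
\end{equation}
a character $t$ of $G$, and a cocharacter $m$ of $F$. The first parameter cuts out the semistable locus $\mathfrak M_G(t)\subset \rT^*(\CC^n/G)$, and the second a Lagrangian skeleton $\LL_G(t,m)$ inside it. Dualizing \eqref{eq:tori} exchanges the parameters and replaces category $\cO$ by its Koszul dual.

Let $\LL\subset \rT^*\bA^n$ be the union of the conormals $\LL^\alpha$ to the coordinate subspaces, indexed by sign vectors $\alpha\in\{+,-\}^n$. Gammage, Hilburn and Mazel-Gee \cite{GHM} constructed an equivalence
\begin{equation}\label{eq:ghm}
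\PervCat_{\LL/G}(\CC^n/G)\simeq \CohCat_{\LL/F^\vee}(\bA^n/F^\vee)
\end{equation}
between 2-categories of perverse and of coherent sheaves of categories. It matches generators $\cP^\alpha$ on the left (the automorphic or A-side) with generators $\cS^\alpha$ on the right (the spectral or B-side). From it Gammage and Hilburn \cite[Theorem A]{GH} deduced a categorification of Koszul duality,
\begin{equation}\label{eq:gh}
\mu\PervCat(\LL_G(t,m))\simeq \mu\CohCat(\LL_{F^\vee}(m,t)).
\end{equation}

Neither side of \eqref{eq:gh} is defined locally. Each is by definition a subquotient of the corresponding side of \eqref{eq:ghm}. The recipe is borrowed from the theory of 1-categories, where categorical Kirwan surjectivity guarantees that it computes the sections of a sheaf. In \cite[\S0.3]{GH} both definitions are described as provisional, and a spectral Kirwan surjectivity theorem for 2-categories is left as an open problem.

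We replace both sides of \eqref{eq:gh} by sections of sheaves, and we find the exact range in which mirror symmetry survives. The two sides behave differently. On the B-side the recipe always gives the right answer, while on the A-side it often does not.

\subsection{Sheaves of 2-categories}
A subset of $\LL$ is \bit{toric} if it is a union of orbits of $(\GG_m)^n$. For a set $S$ of sign vectors, put $\LL^S=\bigcup_{\alpha\in S}\LL^\alpha$.

\begin{definition}\label{def:sheaves}
Let $B$ and $S$ be sets of sign vectors. The definitions of \cite{GH} give two presheaves on the toric open subsets of $\LL$:
\[
U\mapsto \frac{\langle \cP^\alpha\mid \LL^\alpha\cap U\neq\emptyset\rangle}{\langle \cP^\alpha\mid \LL^\alpha\cap U\neq\emptyset,\ \alpha\notin B\rangle},
\qquad\qquad
U\mapsto \mu\CohCat\big((\LL^S\cap U)/F^\vee\big).
\]
We write $\shP_B$ and $\shC_S$ for their sheafifications, and we drop the subscript when it is the set of all sign vectors.
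\end{definition}

These are spelled out in \S\ref{ssec:Asheaf} and \S\ref{ssec:toricsupp}. For $n=1$, $\shP$ is the sheaf of \cite[\S3.2]{GH}.

Given $(t,m)$, let $U_t,U^\vee_m\subset\LL$ be the semistable loci for $(G,t)$ and $(F^\vee,m)$. Let $S$ and $B$ index the components of $\LL$ which meet $U_t$ and $U_m^\vee$, respectively. Then
\[
\LL_G(t,m)=(\LL^B\cap U_t)/G,\qquad \LL_{F^\vee}(m,t)=(\LL^S\cap U^\vee_m)/F^\vee .
\]

\begin{mainthm}\label{thm:A}
For all parameters $(t,m)$, generic or not, and any coefficient ring, the natural functors
\[
\mu\PervCat(\LL_G(t,m))\to\shP_B(U_t),\qquad \mu\CohCat(\LL_{F^\vee}(m,t))\to\shC_S(U_m^\vee)
\]
are equivalences. Hence there is an equivalence of 2-categories of global sections
\[
\shP_B(U_t)\simeq\shC_S(U^\vee_m),
\]
which takes the objects corepresenting microstalks to the generators $\cS^\alpha$.
\end{mainthm}

The B-side statement has nothing to do with tori. The next theorem solves the problem of \cite[\S0.3]{GH} for every gauge group.

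\begin{mainthm}[Spectral Kirwan surjectivity]\label{thm:B}
Work over a field of characteristic $0$. Let $\widetilde X\to \widetilde Y$ be a proper equivariant map of smooth quasi-projective varieties with linearized actions of an affine algebraic group $H$, and let $X\to Y$ be the map of quotient stacks. Then $U\mapsto\mu\CohCat(U)$ is a sheaf of 2-categories for the conic Zariski topology on the image of the conormal of $X$ in $\rT^*Y$.
\end{mainthm}

Zariski descent for module categories over a rigid \emph{symmetric} monoidal category is proved in \cite{ABCSS}, following \cite{BF}. Convolution categories are not symmetric, and Theorem~\ref{thm:B} comes from a noncommutative form of that argument.

\subsection{The range of mirror symmetry}
The orbits in $\LL$ are indexed by the faces of the cube $\square=[-1,1]^n$, with the open orbits at the vertices. Toric open sets $U_K$ thus correspond to subcomplexes $K\subset\square$. Take any two subcomplexes $K$ and $K^\vee$, with vertex sets $S$ and $B$. The \bit{mirror functor}
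\[
\Mir:\shC_S(U_{K^\vee})\to\shP_B(U_K)
\]
first applies the right adjoint of restriction, which lands in $\shC_S(\LL)=\langle\cS^\alpha\rangle_{\alpha\in S}$. It then applies \eqref{eq:ghm} and restricts to $U_K$.

\begin{mainthm}\label{thm:C}
The mirror functor is fully faithful if and only if
\begin{enumerate}
\item[(i)] for every face $R\in K^\vee$, the complex $K\cap R$ is empty or contractible.
\end{enumerate}
It is an equivalence if and only if, in addition,
\begin{enumerate}
\item[(ii)] for every face $R\notin K^\vee$, each connected component of $K\cap R$ has a vertex outside $B$.
\end{enumerate}
\end{mainthm}

Geometrically, (i) says that the reduced variety $U_{K^\vee}\setminus U_K$ is empty or Cohen--Macaulay of pure dimension $n$. For semistable loci, (i) follows from convexity and (ii) from linear programming duality.

\begin{corollary}[Automorphic Kirwan surjectivity]\label{cor:kirwan}
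Let $U\subset\LL$ be a toric open set. The restriction $\PervCat_{\LL/G}(\CC^n/G)\to\shP(U)$ has a fully faithful left adjoint if and only if $\LL\setminus U$ is empty or Cohen--Macaulay of dimension $n$.
\end{corollary}

The closest earlier result lies one categorical level down. It is the descent theorem for the quiver algebras of simple arrangements in \cite[Appendix C]{GMW}, which is used in \cite{CGH} to compute microsheaves.

\begin{example}
For $n\ge2$, delete the zero-section and the cotangent fiber at $0$. Two $n$-planes meeting in a point are not Cohen--Macaulay, so Kirwan surjectivity fails for this open set.
\end{example}

\begin{example}
Let $U_K=U_t$, choose any subset $T\subset S$, and let $K^\vee$ consist of the faces avoiding $T$. Conditions (i) and (ii) hold by Lemma~\ref{lem:convex}. So \emph{every} union of components of $U_t/G$ has a mirror, namely $(\LL^S\setminus\LL^T)/F^\vee$, where $T$ indexes the omitted components. This includes the compact core of $\mathfrak M_G(t)$.
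\end{example}

\subsection{Decategorification}
Let $\cP\simeq\cS$ be the sum of the generators in Theorem~\ref{thm:A}. For generic parameters and complex coefficients, \cite[Theorem B]{GH} compares the periodic cyclic homology of $\End(\cP)$ with a $\ZZ/2$-graded category $\cO$. It is asked in \cite[\S0.4]{GH} whether a graded lift could restore the $\ZZ$-grading.

We use the lift $\widetilde\End(\cP)$ obtained by replacing $F^\vee$-equivariance with $D^\vee$-equivariance. It is graded by $\pi_1G$, and we set
\[
\HH^{\mathsf{gr}}(\End(\cP)):=\HH(\widetilde\End(\cP))\otimes_{\kk[\pi_1G]}\kk .
\]
Let $\muSh(\LL_G(t,m))$ be the category of $G$-equivariant microsheaves on $\LL^B\cap U_t$, and let $P$ be the sum of the objects corepresenting microstalks. For smooth $\mathfrak M_G(t)$ and generic $m$, this is the derived Betti category $\cO$ with its projective generator \cite{CGH}.

\begin{mainthm}\label{thm:D}
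For all parameters $(t,m)$ and any coefficient ring $\kk$, there is an equivalence of $\ZZ$-graded dg algebras
\[
\HH^{\mathsf{gr}}(\End(\cP))\simeq\End_{\muSh(\LL_G(t,m))}(P).
\]
\end{mainthm}

Combined with known results, this also recovers the $\ZZ$-graded Ext algebra of the simples on the mirror (Corollary~\ref{cor:ext}).

\subsection{The limits of locality}
One would like to go further, and have an A-side sheaf which is local in the analytic topology of $\mathfrak M_G(t)$ and makes no reference to the ambient stack. Objects supported on a single smooth component would then be local systems of categories, possibly twisted. For physical reasons such a theory is expected to differ from the one considered here \cite[\S0.5]{GH}, and Okitani \cite{Oki} draws a similar distinction between two microlocalizations of schobers. Proposition~\ref{prop:nogo} shows that no such theory can satisfy mirror symmetry compatibly with the generators, already for $\rT^*\PP^1$. We make no claim about an A-side for nonabelian groups.

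\subsection{Notation and conventions}
Categories are $\infty$-categories, and limits, colimits and tensor products are derived. We fix a nonzero commutative ring $\kk$ and write $\St$ for the 2-category of small, idempotent-complete, stable $\kk$-linear categories. Quotients in $\St$ are idempotent-completed. An \bit{ideal} of a monoidal category is a thick two-sided ideal.

Our 2-categories are presentable $\St$-modules, and $\langle-\rangle$ denotes generation under colimits and tensors. Our comparison functors are $\St$-linear, so full faithfulness and equivalence may be tested on underlying categories. If $\kk$ is neither $\ZZ$ nor a field, the categories of coherent sheaves in \S\ref{ssec:kernels} are defined by extension of scalars from $\ZZ$.

\section{Cubes and hyperplane arrangements}

\subsection{Faces and orbits}
Write $z_i^+,z_i^-$ for the base and fiber coordinates on $\rT^*\bA^n$, so that $\LL=\{z_i^+z_i^-=0\text{ for all }i\}$. A face of $\square$ is a product $Q=\prod Q_i$, where each $Q_i$ is $+$, $-$, or $I=[-1,1]$. The index $i$ is \bit{free} if $Q_i=I$ and \bit{fixed} otherwise. Let $O_Q\subset\LL$ be the orbit whose nonzero coordinates are the $z_i^{Q_i}$ with $i$ fixed. It lies in the closure of $O_{Q'}$ exactly when $Q'\subset Q$. So the toric open sets are the sets
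\[
U_K=\bigcup_{Q\in K}O_Q
\]
for subcomplexes $K\subset\square$, and $U_Q$ is the smallest one containing $O_Q$.

We identify a subcomplex with its poset of nonempty faces. We write $R\vee R'$ for the smallest face containing $R$ and $R'$, and $[\alpha,\beta]=\alpha\vee\beta$ for vertices. The \bit{gate} $g_\beta(Q)$ of a vertex $\beta$ in a face $Q$ is the vertex of $Q$ which agrees with $\beta$ in the free coordinates of $Q$.

Cutting along the last coordinate gives
\begin{equation}\label{eq:cut}
K=(K_-\times\{-\})\cup(K_0\times I)\cup(K_+\times\{+\}),
\end{equation}
where $K_\pm=\{Q\mid Q\times\{\pm\}\in K\}$ and $K_0=\{Q\mid Q\times I\in K\}$. Thus $K$ is the double mapping cylinder of $K_-\leftarrow K_0\to K_+$.

\subsection{Lopsided complexes}
\begin{definition}
A subcomplex $K$ is \bit{lopsided} if $K\cap R$ is empty or contractible for every face $R$ of $\square$.
\end{definition}

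These are the cube complexes of the lopsided, or ample, sets of Lawrence \cite{Law}; see \cite{BCDK06,BCDK26}. Induction along \eqref{eq:cut} is the standard tool of that theory. We prove everything that we need.

\begin{lemma}\label{lem:colim}
Suppose that there is a field $\FF$ such that $K\cap[\alpha,\alpha']$ is $\FF$-acyclic for all vertices $\alpha,\alpha'$ of $K$.
\begin{enumerate}
\item Let $\beta$ be a vertex of $K$. Let $\Phi$ be a functor from $K$ to a cocomplete category which inverts all the inclusions $g_\beta(Q)\subset Q$. Then $\Phi(\beta)\to\colim_K\Phi$ is an equivalence.
\item The complex $K$ is lopsided.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis passes to each $K\cap R$, and in particular to $K_\pm$. It also passes to $K_0$. Indeed, let $\alpha,\alpha'$ be vertices of $K_0$ and put $R=[\alpha,\alpha']$. The complexes $K_\pm\cap R$ and $K\cap(R\times I)$ are acyclic, so $K_0\cap R$ is acyclic by Mayer--Vietoris.

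We prove (1) by induction on $n$. If $K=\{\beta\}$ there is nothing to show. Otherwise $K$ contains an edge at $\beta$, since the hypothesis makes $K$ connected. After a symmetry of the cube, we may assume that $\beta=(\beta',-)$ with $\beta'\in K_0$.

The inductive hypothesis applies, with the vertex $\beta'$, to the restrictions of $\Phi$ to $K_0\times\{\pm\}$ and $K_\pm\times\{\pm\}$. So both inclusions $K_0\times\{\pm\}\subset K_\pm\times\{\pm\}$ induce equivalences on colimits. A colimit over a union of subcomplexes is the pushout of the colimits over the pieces, so \eqref{eq:cut} gives $\colim_K\Phi\simeq\colim_{K_0\times I}\Phi$. The faces $Q\times I$ are cofinal in $K_0\times I$, and $Q\times\{-\}$ has the same gate as $Q\times I$. Therefore
\[
\colim_K\Phi\simeq\colim_{Q\in K_0}\Phi(Q\times I)\simeq\colim_{Q\in K_0}\Phi(Q\times\{-\})\simeq\Phi(\beta).
\]

For (2), apply (1) to $K\cap R$ and the constant functor to spaces with value a point.
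\end{proof}

\begin{lemma}\label{lem:kan}
Let $K$ be any subcomplex, $R$ a face, and $\Phi$ a functor from $K$ to a cocomplete category. Suppose that $\Phi(Q)$ is initial when $Q\cap R=\emptyset$, and that $\Phi(Q\cap R)\to\Phi(Q)$ is an equivalence otherwise. Then $\colim_{K\cap R}\Phi\simeq\colim_K\Phi$.
\end{lemma}

\begin{proof}
The poset of faces of $K\cap R$ contained in $Q$ is empty or has maximum $Q\cap R$. So $\Phi$ is the left Kan extension of its restriction to $K\cap R$.
\end{proof}

\begin{lemma}\label{lem:CM}
A subcomplex $K$ is lopsided if and only if the reduced complex variety $\LL\setminus U_K$ is empty or Cohen--Macaulay of dimension $n$.
\end{lemma}

\begin{proof}
Assume $K\ne\square$. Then $\LL\setminus U_K$ is the Stanley--Reisner variety of the simplicial complex with simplices $\sigma_R=\{z_i^{R_i}\mid i\text{ fixed}\}$, for $R\notin K$. Put $r=\dim R$. By Reisner's criterion \cite{Rei}, the variety is Cohen--Macaulay of dimension $n$ if and only if $\widetilde H_j(\operatorname{lk}\sigma_R;\CC)=0$ for all $R\notin K$ and $j<r-1$.

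The nonempty simplices of this link correspond to the proper faces of $R$ outside $K$. So the link is homotopy equivalent to $\partial R\setminus K$, and Alexander duality identifies the group above with $\widetilde H^{r-2-j}(K\cap R;\CC)$. The criterion therefore says that $K\cap R$ is empty or acyclic for $R\notin K$. For $R\in K$ this is automatic, and Lemma~\ref{lem:colim}(2) finishes the proof.
\end{proof}

The chart $U_R$ is the product of a torus with the $r$-dimensional version of $\LL$. Applying the lemma in the charts $R\in K^\vee$ gives the geometric form of condition (i) stated in the introduction.

\subsection{Gale duality}
Let $C_Q\subset\RR^n$ be the closed cone on which $x_i=0$ for $i$ free and $Q_ix_i\ge0$ for $i$ fixed. For $\Pi\subset\RR^n$, let $K(\Pi)$ be the subcomplex of faces $Q$ with $C_Q\cap \Pi\neq\emptyset$. The next lemma is essentially Lawrence's basic example.

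\begin{lemma}\label{lem:convex}
If $\Pi$ is convex, then $K(\Pi)$ is lopsided.
\end{lemma}

\begin{proof}
Let $\Pi_\pm$ and $\Pi_0$ be the projections to $\RR^{n-1}$ of $\Pi\cap\{\pm x_n\ge0\}$ and $\Pi\cap\{x_n=0\}$. Then $K(\Pi)_\pm=K(\Pi_\pm)$ and $K(\Pi)_0=K(\Pi_0)$. In particular each $K(\Pi)\cap R$ again comes from a convex set, so it suffices to show that $K(\Pi)$ is contractible when $\Pi\ne\emptyset$. We use induction on $n$. If $\Pi_0\neq\emptyset$, then all three complexes in \eqref{eq:cut} are contractible. If $\Pi_0=\emptyset$, then by convexity exactly one of $\Pi_\pm$ is nonempty.
\end{proof}

Let $V=\mathfrak f^\vee_\RR\subset\RR^n$, so that $V^\perp=\mathfrak g_\RR$. Let $V(t)$ be the affine space of vectors which restrict to $t$ on $V^\perp$, and $V^\perp(m)$ the affine space of vectors which restrict to $m$ on $V$. An orbit is $t$-semistable when some monomial in its nonzero coordinates has weight a positive multiple of $t$. Hence
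\[
U_t=U_{K(V(t))},\qquad U_m^\vee=U_{K(V^\perp(m))}.
\]
The dual cone of $C_R$ is $C_R^*=\bigcup_{\alpha\in R}C_\alpha$, the union being over the vertices of $R$. By Farkas' lemma,
\begin{equation}\label{eq:farkas}
R\in K(V^\perp(m))\iff m\ge0\text{ on }V\cap C_R^*.
\end{equation}
In particular the vertices of $K(V^\perp(m))$ are the $m$-bounded sign vectors. Here we normalize the sign of $m$ so that ``bounded'' means bounded below.

\begin{proposition}\label{prop:LP}
Let $K=K(V(t))$ and $K^\vee=K(V^\perp(m))$, with vertex sets $S$ and $B$, and put $T=S\setminus B$.
\begin{enumerate}
\item A face which meets $S$ lies outside $K^\vee$ if and only if it meets $T$.
\item Conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:C} hold.
\item The set $T$ is the vertex set of a lopsided complex.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A face meeting $T$ is not in $K^\vee$. Conversely, let $R\notin K^\vee$ contain $\alpha\in S$. Choose $x\in V(t)\cap C_\alpha$, and use \eqref{eq:farkas} to choose $v\in V\cap C_R^*$ with $m(v)<0$. The ray $x+sv$, $s\geq 0$, lies in $V(t)\cap C_R^*$. For large $s$ it stays in a single orthant $C_\gamma$ with $\gamma\in R$, so $\gamma\in S$. Dividing by $s$ shows that $v\in C_\gamma$, so $\gamma\notin B$.

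(2) Lemma~\ref{lem:convex} gives (i). It also shows that each nonempty $K\cap R$ is connected, so (ii) follows from (1).

(3) Take $K(\Pi)$ for $\Pi=\{x\in V(t)\mid \tilde m(x)\le -c\}$, where $\tilde m\in V^\perp(m)$ and $c$ is large. A nonempty polyhedron $V(t)\cap C_\alpha$ meets $\Pi$ exactly when $\tilde m$ is unbounded below on it, that is, when $\alpha\notin B$.
\end{proof}

\section{Microlocal perverse schobers}

\subsection{Gluing modules over a product}\label{ssec:gluing}
Let $\cV$ be a presentably symmetric monoidal category. Let $\cA_1,\dots,\cA_n$ be $\cV$-enriched categories, each with two objects $+$ and $-$, and let $\cA=\bigotimes_i\cA_i$. The objects of $\cA$ are the sign vectors, and $\cA(\gamma,\delta)=\bigotimes_i\cA_i(\gamma_i,\delta_i)$.

We write $\cA_S$ for the full subcategory on a set $S$ of sign vectors, $\cA_Q$ for that on the vertices of a face $Q$, and $\Mod(\cA_S)$ for the category of $\cV$-functors $\cA_S\to\cV$. Restriction to $\cA_Q$ has a fully faithful left adjoint $\ind_Q$, and the value of $\ind_QM$ at a vertex does not depend on the ambient set $S$.

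For a subcomplex $K$ with vertex set $S$, define
\[
\Gamma(K):=\lim_{Q\in K^{\mathrm{op}}}\Mod(\cA_Q).
\]
An object $M=(M_Q)$ has a value $M(\beta)$ at each $\beta\in S$, and these values detect equivalences. By the usual formula for the adjoint of a functor into a limit \cite{HY}, the restriction $\rho:\Mod(\cA_S)\to\Gamma(K)$ has the left adjoint
\[
\lambda M=\colim_{Q\in K}\ind_QM_Q .
\]
Put $\Phi_{M,\beta}(Q)=(\ind_QM_Q)(\beta)$, a module over $\cA(\beta,\beta)$. The unit of the adjunction, evaluated at $\beta$, is the map
\begin{equation}\label{eq:unit}
\Phi_{M,\beta}(\beta)\to\colim_K\Phi_{M,\beta}.
\end{equation}

\begin{lemma}\label{lem:gate}
Let $M$ be an $\cA_Q$-module, $\beta$ any vertex, and $g=g_\beta(Q)$. Then the natural map
\[
\cA(g,\beta)\otimes_{\cA(g,g)}M(g)\to(\ind_QM)(\beta)
\]
is an equivalence. Consequently the functors $\Phi_{M,\beta}$ invert the inclusions $g_\beta(Q)\subset Q$.
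\end{lemma}

\begin{proof}
Both sides commute with colimits and $\cV$-tensors in $M$. So we may take $M=\cA(\gamma,-)$ with $\gamma\in Q$. The map is then the tensor product of the compositions
\[
\cA_i(g_i,\beta_i)\otimes_{\cA_i(g_i,g_i)}\cA_i(\gamma_i,g_i)\to\cA_i(\gamma_i,\beta_i).
\]
If $i$ is free in $Q$ then $g_i=\beta_i$, and if $i$ is fixed then $g_i=\gamma_i$. In both cases the composition is an equivalence.
\end{proof}

\begin{proposition}\label{prop:glue}
If $K$ is lopsided, then $\rho:\Mod(\cA_S)\to\Gamma(K)$ is an equivalence.
\end{proposition}

\begin{proof}
The unit \eqref{eq:unit} is an equivalence by Lemmas~\ref{lem:gate} and \ref{lem:colim}(1), and $\rho$ is conservative.
\end{proof}

For the quiver algebra of a simple arrangement, this recovers \cite[Lemma C.2]{GMW}.

\subsection{The generating kernels}\label{ssec:kernels}
Put $H=F^\vee$ and $Y=\bA^n/H$. Let $X^\alpha\subset Y$ be cut out by the $z_i^+$ with $\alpha_i=-$. From now on $\cV=\Mod_{\Perf(BH)}(\St)$, and $\cA$ is the $\cV$-category of the $\Perf(Y)$-modules $\Perf(X^\alpha)$. Thus
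\[
\cA(\gamma,\delta)=\Coh(X^\gamma\times_YX^\delta),
\]
with composition given by convolution. The theorem \eqref{eq:ghm} of \cite{GHM} identifies $\PervCat_{\LL/G}(\CC^n/G)$ with $\Mod(\cA)$. Under this identification $\cP^\alpha$ and $\cS^\alpha$ are the free module $\cA(\alpha,-)$, and the microstalk along $\LL^\alpha$ is evaluation at $\alpha$. We pass freely between $\cA_S$ and the monoidal category $\bigoplus_{\gamma,\delta\in S}\cA(\gamma,\delta)$, which has the same modules.

A \bit{twist} of an object is its tensor product with a character of $H$. Let $\cA_i$ be defined like $\cA$, using only the $i$th coordinate line. Let $u_i\in\cA_i(+,-)$ and $v_i\in\cA_i(-,+)$ be pullback and pushforward along the inclusion of the origin. Then
\[
\cA_i(\pm,\pm)\simeq\Perf^H(\kk[z_i^\pm]),\qquad \cA_i(\pm,\mp)\simeq\Perf^H(\kk),
\]
where the signs are chosen consistently. The first pair of categories is generated by the twists of the identities, and the second by the twists of $u_i$ and $v_i$. The variable $z_i^-$ has degree $2$ and arises by Koszul duality for $0\times_{\bA^1}0$. Up to shift and twist, $v_iu_i$ is the cone of $z_i^+$ and $u_iv_i$ is the cone of $z_i^-$.

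External product gives an equivalence $\bigotimes_i\cA_i\simeq\cA$. Indeed, it is fully faithful on Hom categories by the K\"unneth formula. Its image generates, because the classical truncation of $X^\gamma\times_YX^\delta$ is a vector space modulo $H$. So \S\ref{ssec:gluing} applies. Moreover every 1-morphism of $\cA$ has a right adjoint: this holds for $u_i$ and $v_i$, and it is preserved by external products, twists, cones and retracts.

\begin{definition}
Let $\gamma,\delta$ be vertices of a face $R$. The \bit{Koszul kernel} $\kappa_R^{\gamma\delta}\in\cA(\gamma,\delta)$ is the following external product. If $i$ is fixed in $R$, the $i$th factor is the identity. If $i$ is free, it is whichever of $u_i$, $v_i$, $v_iu_i$, $u_iv_i$ goes from $\gamma_i$ to $\delta_i$.
\end{definition}

The twists of $\kappa^{\gamma\delta}_{[\gamma,\delta]}$ generate $\cA(\gamma,\delta)$. If $R\subset R'$, then $\kappa_{R'}^{\gamma\delta}$ is an iterated cone of shifted twists of $\kappa_R^{\gamma\delta}$.

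\begin{lemma}\label{lem:kappa}
The composite $\kappa_{R'}^{\delta\epsilon}\circ\kappa_R^{\gamma\delta}$ is a nonempty finite direct sum of shifted twists of $\kappa_{R\vee R'}^{\gamma\epsilon}$.
\end{lemma}

\begin{proof}
The faces share the vertex $\delta$, so $i$ is free in $R\vee R'$ exactly when it is free in $R$ or in $R'$. For such $i$, the $i$th factor of the composite is a nonempty alternating word in $u_i$ and $v_i$. The other factors are identities. Since $z_i^+$ acts by zero on $u_i$, the word $u_iv_iu_i$ is the sum of $u_i$ and a twist of $u_i[1]$. The same holds for $v_iu_iv_i$. These relations shorten each word to length one or two.
\end{proof}

\subsection{The sheaf}\label{ssec:Asheaf}
The 2-category $\langle\cP^\alpha\rangle_{\alpha\in S}$ is $\Mod(\cA_S)$, embedded by induction. The restriction maps of the A-side presheaf are the right adjoints of these embeddings, so they are given by restriction of modules. The quotient by $\langle\cP^\alpha\rangle_{\alpha\in S\setminus B}$ embeds, by its right adjoint, as the modules which vanish on $S\setminus B$.

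The $U_Q$ are the minimal neighborhoods in a finite topological space. So the sheafification is computed by the limit of the values on the $U_Q$, and
\begin{equation}\label{eq:Aside}
\shP_B(U_K)=\{M\in\Gamma(K)\mid M(\alpha)=0\text{ for all }\alpha\in S\setminus B\}.
\end{equation}

\section{Microlocal coherent schobers}

\subsection{Descent along ideals}
Let $\cE$ be an algebra in $\St$ in which every object $a$ has a right adjoint $a^R$. By the triangle identities,
\begin{equation}\label{eq:retract}
a\text{ is a retract of }aa^Ra,\qquad a^R\text{ is a retract of }a^Raa^R .
\end{equation}
In particular ideals are closed under $a\mapsto a^R$. This use of adjoints is familiar from noncommutative tensor triangular geometry \cite{NVY}.

For an ideal $\cI$ and a module $M$, let $\cI M$ be the thick subcategory generated by the objects $ax$ with $a\in\cI$ and $x\in M$. Then $\cE/\cI\otimes_\cE M\simeq M/\cI M$. So $\Mod(\cE/\cI)$ is the full subcategory of $\Mod(\cE)$ on the modules killed by $\cI$.

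\begin{proposition}\label{prop:MV}
Let $\cI_1,\cI_2$ be ideals. Put $\cI_0=\cI_1\cap\cI_2$, and let $\cI_{12}=\cI_1\vee\cI_2$ be the ideal they generate.
\begin{enumerate}
\item If $\cI_0M=0$, then $\cI_1M$ and $\cI_2M$ are mutually orthogonal.
\item The functor $\Mod(\cE/\cI_0)\to\Mod(\cE/\cI_1)\times_{\Mod(\cE/\cI_{12})}\Mod(\cE/\cI_2)$ is an equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $a_j\in\cI_j$ we have $\Hom(a_1x,a_2y)=\Hom(x,a_1^Ra_2y)$, and $a_1^Ra_2\in\cI_0$. The same applies with the indices exchanged.

(2) We use two standard facts about a thick subcategory $N\subset M$. First, there is a fiber sequence
\begin{equation}\label{eq:verdier}
\colim_{(z\to y)\in N_{/y}}\Hom_M(x,z)\to\Hom_M(x,y)\to\Hom_{M/N}(x,y).
\end{equation}
Second, $x\oplus x[1]$ lifts to $M$ for every $x\in M/N$ \cite{Nee}.

The functor in (2) has a right adjoint, which sends $M_1\to M_{12}\leftarrow M_2$ to $M'=M_1\times_{M_{12}}M_2$. We first treat the counit. The kernel $N$ of $M'\to M_1$ maps isomorphically to the kernel $\cI_1M_2$ of $M_2\to M_{12}$. For $x,y\in M'$, the first term of \eqref{eq:verdier} for $N\subset M'$ agrees with that for $\cI_1M_2\subset M_2$. It is therefore the fiber of $\Hom_{M_2}\to\Hom_{M_{12}}$, which is also the fiber of $\Hom_{M'}\to\Hom_{M_1}$. So $M'/N\to M_1$ is fully faithful, and by the second fact it is an equivalence.

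By symmetry, every object of $M_2$ is a retract of one coming from $M'$. Hence the objects $ax=(0,ax_2)$, for $a\in\cI_1$ and $x=(x_1,x_2)\in M'$, generate $N$. Thus $M'/\cI_1M'\simeq M_1$, and likewise $M'/\cI_2M'\simeq M_2$. So the counit is an equivalence.

For the unit, let $\cI_0M=0$ and take $M_j=M/\cI_jM$. By (1) we have $\cI_{12}M=\cI_1M\oplus\cI_2M$. So the first term of \eqref{eq:verdier} for $\cI_{12}M$ is the sum of those for $\cI_1M$ and $\cI_2M$. It follows that $M\to M'$ is fully faithful. Its image is a thick subcategory which contains the generators of $N\simeq\cI_1M_2$ and which generates $M'/N\simeq M_1$. So the image is all of $M'$.
\end{proof}

\subsection{Spectral Kirwan surjectivity}
In this subsection $X\to Y$ and $H$ are as in Theorem~\ref{thm:B}. Put $Z=X\times_YX$ and $\cE=\Coh(Z)$. We recall the definition of \cite[\S\S4.3--4.4]{GH}. There is a natural map $\pi:\Sing(Z)\to\rT^*Y$. For a closed conic subset $\Lambda$ of its image, the sheaves with singular support in $\pi^{-1}(\Lambda)$ form an ideal $\cI(\Lambda)\subset\cE$. If $U$ is the complement of $\Lambda$, then $\mu\CohCat(U)=\Mod(\cE/\cI(\Lambda))$.

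\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \cite[Theorem 1.1.3]{BZNP}, $\cE$ is the category of exact $\Perf(Y)$-linear endofunctors of $\Coh(X)$. Each of its objects has a right adjoint, whose kernel is the transposed Grothendieck dual tensored with a shifted line bundle. So Proposition~\ref{prop:MV} applies.

On a noetherian space, a presheaf is a sheaf if it is terminal on the empty set and takes Mayer--Vietoris squares to pullbacks. The first condition is clear, and so is the equality $\cI(\Lambda_1\cap\Lambda_2)=\cI(\Lambda_1)\cap\cI(\Lambda_2)$. It remains to prove
\begin{equation}\label{eq:join}
\cI(\Lambda_1\cup\Lambda_2)=\cI(\Lambda_1)\vee\cI(\Lambda_2).
\end{equation}

The stack $Z$ is the pullback to $(\widetilde X\times\widetilde X)/H$ of the diagonal section of the smooth schematic map $(\widetilde Y\times\widetilde Y)/H\to Y$. So it is a perfect global complete intersection in the sense of \cite[\S9.2]{AG}, and $\Sing(Z)$ is closed in a vector bundle $W$ over $(\widetilde X\times\widetilde X)/H$. It is shown there that, for closed conic $\Sigma\subset\Sing(Z)$,
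\[
\IndCoh_\Sigma(Z)\simeq\IndCoh(Z)\otimes_{\QCoh(W/\GG_m)}\QCoh_{\Sigma/\GG_m}(W/\GG_m),
\]
and that this category is the ind-completion of $\Coh_\Sigma(Z)$. By Mayer--Vietoris for local cohomology on $W/\GG_m$, the category $\IndCoh_{\Sigma_1\cup\Sigma_2}(Z)$ is therefore generated under colimits by $\Coh_{\Sigma_1}(Z)$ and $\Coh_{\Sigma_2}(Z)$. Passing to compact objects gives \eqref{eq:join}.
\end{proof}

\subsection{Toric supports}\label{ssec:toricsupp}
We return to the category $\cA$ of \S\ref{ssec:kernels}. Toric support conditions can be described by generators, and this description makes sense over any ring.

\begin{definition}
For a subcomplex $L\subset\square$, let $\cI_L(\gamma,\delta)\subset\cA(\gamma,\delta)$ be the thick subcategory generated by the twists of the $\kappa_R^{\gamma\delta}$ with $R\notin L$. We also write $\cI_L$ for the restriction to any $\cA_S$.
\end{definition}

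\begin{lemma}\label{lem:ideals}
Each $\cI_L$ is an ideal, and the following hold.
\begin{enumerate}
\item We have $\cI_{L\cap L'}=\cI_L\vee\cI_{L'}$ and $\cI_{L\cup L'}=\cI_L\cap\cI_{L'}$.
\item Let $T\subset S$, and suppose that a face meeting $S$ lies outside $L$ exactly when it meets $T$. Then $\cI_L\subset\cA_S$ is generated as an ideal by the $\id_\tau$ with $\tau\in T$.
\item Over a field of characteristic $0$, $\cI_L$ is the singular support ideal $\cI((\LL\setminus U_L)/H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $R\notin L$ then $R\vee R'\notin L$, so $\cI_L$ is an ideal by Lemma~\ref{lem:kappa}.

In (1), only the inclusion $\cI_L\cap\cI_{L'}\subset\cI_{L\cup L'}$ needs proof. By \eqref{eq:retract}, an object $a$ of the intersection is a retract of the composite of $aa^R\in\cI_L$ with $a\in\cI_{L'}$. If $R\notin L$ and $R'\notin L'$, then $R\vee R'\notin L\cup L'$. So this composite lies in $\cI_{L\cup L'}$ by Lemma~\ref{lem:kappa}.

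For (2), note that $\id_\tau=\kappa_\tau^{\tau\tau}$. If $\tau\in R$, then a shifted twist of $\kappa_R^{\gamma\delta}$ is a summand of $\kappa_R^{\tau\delta}\circ\kappa_R^{\gamma\tau}$.

For (3), both assignments take unions of closed sets to joins and intersections to intersections, by (1) and \eqref{eq:join}. Both assign to $\LL^\alpha$ the ideal of $\cA$ generated by $\id_\alpha$. For $\cI_L$ this is (2), and for singular supports it is the proposition on matrix idempotents in \cite[\S4.4]{GH}. Every toric closed set is a union of intersections of the $\LL^\alpha$.
\end{proof}

In view of (3), over any ring we take the B-side presheaf of Definition~\ref{def:sheaves} to be $U_L\mapsto\Mod(\cA_S/\cI_L)$. Lemma~\ref{lem:ideals}(1) and Proposition~\ref{prop:MV} show that it is already a sheaf.

\begin{corollary}\label{cor:Bside}
The 2-category $\shC_S(U_L)$ consists of the $\cA_S$-modules killed by $\cI_L$. A map of such modules is an equivalence if it becomes one modulo $\cI_R$ for each face $R\in L$. \qed
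\end{corollary}

\section{Proof of Theorems A \& C}

Fix subcomplexes $K,K^\vee$ with vertex sets $S,B$. Put $\cI=\cI_{K^\vee}$, and let $\cB\subset\Mod(\cA_S)$ consist of the modules killed by $\cI$. For $\alpha\notin B$ we have $\id_\alpha\in\cI$. So $\rho$ carries $\cB$ into \eqref{eq:Aside}, and by Corollary~\ref{cor:Bside} the mirror functor is $\rho|_\cB$.

Call $M\in\Gamma(K)$ \bit{local} if $\cI(\alpha,\alpha)$ kills $M(\alpha)$ for every $\alpha\in S$. Every object in the image of $\Mir$ is local.

\subsection{Sufficiency}
\begin{lemma}\label{lem:local}
Let $M\in\Gamma(K)$ be local. Then $\lambda M\in\cB$. If \textup{(i)} holds, then the unit $M\to\rho\lambda M$ is an equivalence.
\end{lemma}

\begin{proof}
The category $(\lambda M)(\delta)$ is generated by objects $bx$, with $x\in M(\gamma)$ and $b\in\cA(\gamma,\delta)$. Let $a\in\cI(\delta,\epsilon)$ and put $c=ab$. By \eqref{eq:retract}, $cx$ is a retract of $c(c^Rc)x$. This vanishes because $c^Rc\in\cI(\gamma,\gamma)$. So $\lambda M\in\cB$.

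Now fix $\beta\in S$. Both sides of \eqref{eq:unit} are killed by $\cI(\beta,\beta)$. By Corollary~\ref{cor:Bside} for the set $\{\beta\}$, it suffices to show that \eqref{eq:unit} is an equivalence modulo $\cI_R(\beta,\beta)$ for each $R\in K^\vee$. If $\beta\notin R$, this is the unit ideal. So assume $\beta\in R$, and put
\[
\Psi(Q)=\Phi_{M,\beta}(Q)\big/\cI_R(\beta,\beta)\Phi_{M,\beta}(Q).
\]
Passage to this quotient preserves colimits, so we must show that $\Psi(\beta)\to\colim_K\Psi$ is an equivalence.

Suppose $Q\cap R=\emptyset$. The category $\Phi_{M,\beta}(Q)$ is generated by objects $bx$ with $b\in\cA(\gamma,\beta)$ and $\gamma\in Q$. Since $\gamma\notin R$, we have $b\in\cI_R$. The object $bx$ is a retract of $(bb^R)bx$, and $bb^R\in\cI_R(\beta,\beta)$. Hence $\Psi(Q)=0$.

Suppose instead that $Q$ meets $R$. Since $\beta\in R$, the faces $Q$ and $Q\cap R$ have the same gate. So $\Psi(Q\cap R)\simeq\Psi(Q)$ by Lemma~\ref{lem:gate}.

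Lemma~\ref{lem:kan} now gives $\colim_K\Psi\simeq\colim_{K\cap R}\Psi$. Every face of $R$ lies in $K^\vee$, so $K\cap R$ is lopsided by (i). By Lemmas~\ref{lem:gate} and \ref{lem:colim}(1), the last colimit is $\Psi(\beta)$.
\end{proof}

\begin{lemma}\label{lem:propagate}
If \textup{(ii)} holds, then every $M\in\shP_B(U_K)$ is local.
\end{lemma}

\begin{proof}
Fix $R\notin K^\vee$. We must show that $\kappa_R^{\alpha\alpha}$ kills $M(\alpha)$ for each vertex $\alpha$ of $K\cap R$. This is clear if $\alpha\notin B$. By (ii), it is then enough to show that the property passes from $\alpha'$ to $\alpha$ along an edge $e=[\alpha,\alpha']$ of $K\cap R$. In the $\cA_e$-module $M_e$, the composite
\[
\kappa_e^{\alpha'\alpha}\circ\kappa_R^{\alpha'\alpha'}\circ\kappa_e^{\alpha\alpha'}
\]
acts by zero, since its middle factor does. By Lemma~\ref{lem:kappa} it has a shifted twist of $\kappa_R^{\alpha\alpha}$ as a summand.
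\end{proof}

\subsection{Necessity}
Let $\alpha$ be a vertex of a face $R$. We define a test module $N=\bigotimes_iN_i$ over $\cA$. For $i$ free in $R$, let $N_i=\cA_i(\alpha_i,-)$. For $i$ fixed, let $N_i$ be the quotient of $\cA_i(\alpha_i,-)$ by the submodule generated by its value at $-\alpha_i$. In the second case $N_i(-\alpha_i)=0$ and $N_i(\alpha_i)=\Perf^H(\kk[z,z^{-1}])$, where $z=z_i^{\alpha_i}$.

The module $N$ vanishes at the vertices outside $R$, so it is killed by $\cI_R$, by Lemma~\ref{lem:ideals}(2). Let $E$ be the graded ring of Laurent polynomials in the $z_i^{\alpha_i}$ with $i$ fixed. At the vertex of $R$ opposite to $\alpha$, the value of $N$ is $\Perf^H(E)$. The kernel $\kappa_R^{\alpha\alpha}$ sends the generator of $N(\alpha)$ to a shifted twist of the nonzero module $E$. We also write $N$ for the restriction to $\cA_S$.

\begin{lemma}\label{lem:nec1}
If $\Mir$ is fully faithful, then \textup{(i)} holds.
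\end{lemma}

\begin{proof}
Fix a residue field $\FF$ of $\kk$. By Lemma~\ref{lem:colim}(2), it suffices to show that $K\cap R$ is $\FF$-acyclic when $R=[\alpha,\beta]\in K^\vee$ with $\alpha,\beta\in S$. Let $N$ be the test module for $(R,\alpha)$. Since $\cI\subset\cI_R$, we have $N\in\cB$, and $\lambda\rho N\in\cB$ by Lemma~\ref{lem:local}. Full faithfulness therefore forces the counit $\lambda\rho N\to N$ to be an equivalence.

We evaluate the counit at $\beta$. Put $\Phi=\Phi_{\rho N,\beta}$. If $Q\cap R=\emptyset$, then $\Phi(Q)=0$. Otherwise $g=g_\beta(Q)$ lies in $R$. By Lemma~\ref{lem:gate}, the map $\Phi(Q)\to N(\beta)$ is the tensor product of the maps
\[
\cA_i(g_i,\beta_i)\otimes_{\cA_i(g_i,g_i)}N_i(g_i)\to N_i(\beta_i).
\]
Each of these is an equivalence. This is clear if $g_i=\beta_i$. If $g_i\ne\beta_i$, then $i$ is free in $R$ and $g_i=\alpha_i$, so $N_i=\cA_i(g_i,-)$.

By Lemma~\ref{lem:kan}, the counit at $\beta$ is thus the fold map $\colim_{K\cap R}\cC\to\cC$ of the constant diagram with value $\cC=\Perf^H(E)$. Let $f:\cC\to\cC'$ be extension of scalars to $\FF$. As the fold map is an equivalence, so is the diagonal
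\[
\Fun(\cC,\cC')\to\lim_{(K\cap R)^{\mathrm{op}}}\Fun(\cC,\cC').
\]
In particular $\End(f)\to C^*(K\cap R;\End(f))$ is an equivalence. Since $\End(f)$ is a nonzero complex of $\FF$-vector spaces, $K\cap R$ is $\FF$-acyclic.
\end{proof}

\begin{lemma}\label{lem:nec2}
If $\Mir$ is essentially surjective, then \textup{(ii)} holds.
\end{lemma}

\begin{proof}
Suppose that $R\notin K^\vee$, and that some component $J$ of $K\cap R$ has all its vertices in $B$. Choose a vertex $\alpha\in J$, and let $N$ be the test module for $(R,\alpha)$. The complex $K$ is the union of the subcomplexes
\[
K'=\{Q\in K\mid Q\cap R\subset J\},\qquad K''=\{Q\in K\mid Q\cap J=\emptyset\}.
\]
Their common faces are disjoint from $R$, so $N$ vanishes on them. We may therefore glue $\rho N$ on $K'$ to $0$ on $K''$. The resulting object of $\Gamma(K)$ vanishes at the vertices outside $J$, so it lies in $\shP_B(U_K)$. It is not local, since $\kappa_R^{\alpha\alpha}\in\cI$ acts nontrivially on $N(\alpha)$. So it is not in the image of $\Mir$.
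\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
Assume (i). By Lemma~\ref{lem:local}, $\lambda$ and $\rho$ restrict to an adjunction between the local objects and $\cB$, and its unit is an equivalence. Since $\rho$ is conservative, $\Mir$ is an equivalence onto the local objects. If (ii) also holds, these exhaust $\shP_B(U_K)$ by Lemma~\ref{lem:propagate}. The converses are Lemmas~\ref{lem:nec1} and \ref{lem:nec2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The B-side functor is an equivalence by Corollary~\ref{cor:Bside}. Take $K$, $K^\vee$ and $T$ as in Proposition~\ref{prop:LP}. By part (1) of that proposition and Lemma~\ref{lem:ideals}(2), $\cB$ consists of the $\cA_S$-modules which vanish on $T$. By \S\ref{ssec:Asheaf} this is $\mu\PervCat(\LL_G(t,m))$, and $\Mir$ becomes the natural functor to $\shP_B(U_t)$. It is an equivalence by Proposition~\ref{prop:LP}(2) and Theorem~\ref{thm:C}. It commutes with evaluation at each vertex, so it matches the corepresenting objects.
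\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kirwan}]
Write $U=U_K$. The left adjoint in question is $\lambda$ followed by the fully faithful induction from $\cA_S$ to $\cA$. Since $\rho$ is conservative, it is fully faithful exactly when $\rho$ is an equivalence. Now apply Theorem~\ref{thm:C} with $K^\vee=\square$, together with Lemma~\ref{lem:CM}.
\end{proof}

\subsection{The analytic topology}
Suppose that $\kk$ is a field, that $G\ne1$, and that $\mathfrak M_G(t)$ is a smooth variety. Suppose also that $\alpha=(+,\dots,+)$ is semistable and bounded, and let $X\subset\LL_G(t,m)$ be the corresponding component. An example is $\PP^1\subset\rT^*\PP^1$. Let $\cB_\alpha\subset\mu\CohCat(\LL_{F^\vee}(m,t))$ consist of the objects $M$ with $\Hom(\cS^\beta,M)=0$ for all $\beta\ne\alpha$. Under any mirror equivalence matching the generators, $\cB_\alpha$ corresponds to the schobers supported on $X$.

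\begin{proposition}\label{prop:nogo}
There is no $\kk$-linear equivalence between $\cB_\alpha$ and the global sections of a locally constant sheaf of 2-categories on $X$ with stalk $\St$, under which $\Hom(\cS^\alpha,-)$ becomes a stalk functor.
\end{proposition}

\begin{proof}
The quotient $\cA_S/\cI_{\{\alpha\}}$ has one nonzero object, with endomorphisms $\Perf(D^\vee/F^\vee)=\Perf(G^\vee)$. Its modules form a full sub-2-category of $\cB_\alpha$. Let $M$ be the module $\Perf(\kk)$ at the point $1\in G^\vee$. Since $\kk\otimes_{\kk[\pi_1G]}\kk\simeq C_*(G)$, we have
\[
\End(\id_M)\simeq\End_{C_*(G)}(\kk)\simeq C^*(BG).
\]
This has infinite-dimensional cohomology. On the other hand, let $M'$ be a section, with stalk $\Perf(\kk)$, of a locally constant sheaf as in the statement. Then $\End(\id_{M'})$ is the cohomology of $X$ with coefficients in a local system of rank one, which is finite-dimensional.
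\end{proof}

\section{Proof of Theorem D}

Let $\widetilde\cA$ and $\widetilde\cI_L$ be defined like $\cA$ and $\cI_L$, with $H=D^\vee$. They are linear over $\Perf(BG^\vee)$, the category of $\pi_1G$-graded perfect complexes. Applying $-\otimes_{\Perf(BG^\vee)}\Perf(\kk)$ recovers $\cA$ and $\cI_L$. With $K$, $K^\vee$, $S$ and $T$ as in Proposition~\ref{prop:LP}, the graded lift of the introduction is
\[
\widetilde\End(\cP)=\widetilde\cA_S/\widetilde\cI_{K^\vee}.
\]
Here and for $\End(P)$, we order composition so that the endomorphisms of a free module recover the algebra itself.

Put $\mathsf R=\kk[\pi_1D]=\kk[q_1^{\pm1},\dots,q_n^{\pm1}]$ and $s_i=1-q_i$. Let $A_i$ be the $\mathsf R$-linear category on two objects $\pm$ generated by opposite arrows $u_i,v_i$, subject to $v_iu_i=s_i$ and $u_iv_i=s_i$. Let $A$ be the tensor product of the $A_i$ over $\mathsf R$. Each $A(\gamma,\delta)$ is free of rank one on a shortest path, and we use this basis to identify it with $\mathsf R$. Let $(T)\subset A_S$ be the ideal of morphisms generated by the identities of the objects of $T$.

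Finally, put $A^G=A\otimes_{\kk[\pi_1G]}\kk$. The only input from microlocal sheaf theory is a local calculation, which does not involve the parameters: the $G$-equivariant microsheaves on the product chart $U_Q\subset\LL$ form the category $\Mod(A^G_Q)$, compatibly with restriction, and the microstalks are the values at the vertices. See \cite{GGM} and \cite[\S5]{CGH}, summarized in \cite[\S2.2]{GH}.

We use that $\HH$ is symmetric monoidal, commutes with filtered colimits, and takes quotient sequences in $\St$ to fiber sequences \cite{Kel}.

\begin{lemma}\label{lem:HH}
The algebra $\HH(\widetilde\cA_S/\widetilde\cI_{K^\vee})$ is concentrated in degree $0$, where it is the ordinary quotient $A_S/(T)$.
\end{lemma}

\begin{proof}
Fix $\gamma,\delta$. For a face $R$ containing both, let $\cT_R$ be the thick subcategory generated by the twists of $\kappa=\kappa_R^{\gamma\delta}$. The sum of the Hom complexes from $\kappa$ to all its twists is a tensor product over $i$. Its $i$th factor is $\kk$, or a polynomial or exterior algebra on one generator of weight $\pm e_i\in\ZZ^n$. So $\End(\kappa)=\kk$, and all weights which occur lie in one orthant. The twists of $\kappa$ thus form an exceptional collection, and $\HH(\cT_R)$ is the free $\mathsf R$-module on $[\kappa]$.

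Taking $R=[\gamma,\delta]$ computes $\HH(\widetilde\cA(\gamma,\delta))$. Let $q_i$ be the class of the conormal line to $\{z_i^+=0\}$. The Koszul resolution gives $[v_iu_i]=s_i$ and $[u_iv_i]=s_i$, so $\HH(\widetilde\cA)\simeq A$. For general $R$, the class $[\kappa]$ becomes the monomial $s_R$, the product of the $s_i$ over those $i$ which are free in $R$ and satisfy $\gamma_i=\delta_i$.

We claim that $\HH(\cT_{R_1}\vee\dots\vee\cT_{R_r})$ maps isomorphically onto the ideal $(s_{R_1},\dots,s_{R_r})\subset\mathsf R$. We use induction on $r$. Put $\cT'=\bigvee_{j<r}\cT_{R_j}$ and $\cT''=\cT_{R_r}$. Note that $\cT_R=\widetilde\cI_L(\gamma,\delta)$, where $L$ consists of the faces not containing $R$. So Lemma~\ref{lem:ideals}(1) gives
\[
\cT'\cap\cT''=\bigvee_{j<r}\cT_{R_j\vee R_r}.
\]
Modulo this intersection, $\cT'$ and $\cT''$ are orthogonal by Proposition~\ref{prop:MV}(1). Hence $\HH(\cT'\vee\cT'')$ is the pushout of $\HH(\cT')\leftarrow\HH(\cT'\cap\cT'')\to\HH(\cT'')$. By induction these three terms are monomial ideals. The middle one is the intersection of the outer two, because $s_{R\vee R'}=\operatorname{lcm}(s_R,s_{R'})$ and $\mathsf R$ is flat over $\kk[s_1,\dots,s_n]$. So the pushout is their sum, which proves the claim.

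For $\gamma,\delta\in S$, the claim and Proposition~\ref{prop:LP}(1) identify $\HH(\widetilde\cI_{K^\vee}(\gamma,\delta))$ with the ideal generated by the $s_R$ for $R$ meeting $T$. This is $(T)(\gamma,\delta)$. The lemma follows from the localization sequence.
\end{proof}

Microsheaves are governed by a derived quotient, which we must compare with the ordinary one. For smooth $\mathfrak M_G(t)$ and generic $m$, such a comparison is made in \cite{CGH}, using the structure theory of category $\cO$. We use instead a cellular resolution in the manner of \cite{BS}.

\begin{lemma}\label{lem:strat}
Restriction identifies the derived category $\Mod(A_S/(T))$ with the full subcategory of $\Mod(A_S)$ on the modules which vanish on $T$.
\end{lemma}

\begin{proof}
This subcategory is compactly generated by the objects corepresenting evaluation at the $\gamma\in S$. These objects are the cofibers of the counits
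\[
\ind_T\big(A(\gamma,-)|_T\big)\to A(\gamma,-).
\]
It suffices to show that the cofibers are the free $A_S/(T)$-modules. So we must show that the source, evaluated at $\delta$, maps isomorphically onto $(T)(\gamma,\delta)$.

By Proposition~\ref{prop:LP}(3), $T$ is the vertex set of a lopsided complex $L$. By Proposition~\ref{prop:glue} for $\cV=\Mod_{\mathsf R}$, the value in question is $\colim_{L}\Phi$, where $\Phi(Q)=\ind_Q(A(\gamma,-)|_Q)(\delta)$. By Lemma~\ref{lem:gate}, $\Phi(Q)$ maps isomorphically onto the principal ideal of $\mathsf R$ generated by
\[
\prod_{i\,:\,\gamma_i=\delta_i\notin Q_i}s_i .
\]
Thus $\Phi$ is the flat base change of a diagram of monomial ideals in $\kk[s_1,\dots,s_n]$, whose colimit we compute in each multidegree $b\in\mathbb N^n$.

Let $R_b$ be the face which fixes the coordinate $i$ at $\gamma_i$ whenever $\gamma_i=\delta_i$ and $b_i=0$, and leaves the others free. In multidegree $b$, the diagram has value $\kk$ on the faces meeting $R_b$ and $0$ on the rest. By Lemma~\ref{lem:kan} its colimit is $C_*(L\cap R_b;\kk)$. Since $L$ is lopsided, this is $\kk$ if $R_b$ meets $T$ and $0$ otherwise. So $\colim_L\Phi$ is the sum of the ideals $\Phi(\tau)$ for $\tau\in T$, which is $(T)(\gamma,\delta)$.
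\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Microsheaves form a sheaf of categories. So by the local calculation, $\muSh(\LL_G(t,m))$ consists of the objects of $\lim_{Q\in K^{\mathrm{op}}}\Mod(A^G_Q)$ which vanish on $T$. By Proposition~\ref{prop:glue} for $\cV=\Mod_{\kk[\pi_1F]}$, these are the $A_S^G$-modules which vanish on $T$. Equivalently, they are the modules over the $\kk[\pi_1G]$-algebra $\kk$ in the category of $A_S$-modules vanishing on $T$. Lemma~\ref{lem:strat} now gives
\[
\muSh(\LL_G(t,m))\simeq\Mod\big(A_S/(T)\otimes_{\kk[\pi_1G]}\kk\big),
\]
with $P$ corresponding to the free module. By Lemma~\ref{lem:HH}, the algebra on the right is $\HH^{\mathsf{gr}}(\End(\cP))$.
\end{proof}

\begin{corollary}\label{cor:ext}
Let $\kk=\CC$, let $(t,m)$ be generic, and let the arrangement be unimodular. Then $\HH^{\mathsf{gr}}(\End(\cS))$ is a finite-dimensional algebra in degree $0$. The associated graded of its radical filtration is the $\ZZ$-graded Ext algebra of the simple objects in the de Rham category $\cO$ of $\LL_{F^\vee}(m,t)$.
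\end{corollary}

\begin{proof}
By the main theorem of \cite{CGH}, $\End(P)$ is the finite-dimensional algebra attached to the arrangement in \cite{BLPW10}. By \cite{BLPW10,BLPW12}, this algebra has a Koszul grading for which it is the Ext algebra of the simples in the Gale dual category $\cO$. A finite-dimensional Koszul algebra is the associated graded of its radical filtration.
\end{proof}

\begin{remark}
Theorem~\ref{thm:D} is not a formal consequence of the localization property of $\HH$, and it can fail when $T$ is not lopsided. For the compact core $\PP^1\subset\rT^*\PP^1$, the set $T$ consists of two opposite vertices of a square, and $A_S/(T)=\kk$. The left side of Theorem~\ref{thm:D} is then $C_*(S^1)$, while the right side is $C_*(\Omega S^2)$.
\end{remark}

\end{document}
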